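# A short proof of the lower-expectation formula for the imprecise Poisson process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erreygers and De Bock proved that the lower expectation of a bounded function of a future count, over all counting processes consistent with a rate interval, is a limit of nonlinear Euler products. Their processes are only finitely additive, need not be Markov, and may be conditioned on null events. We prove the theorem in the same generality with two elementary lemmas and one backward induction. Convergence of the Euler products comes out of the same induction, so no semigroup has to be constructed beforehand.

## 1. The theorem

We use the setting of [1]. Fix a rate interval $[a,b]$ with $0\le a\le b<\infty$.

**Paths and histories.** Let $\Omega$ be any set of non-decreasing paths $[0,\infty)\to\mathbb N_0$ such that every non-decreasing assignment of counts to finitely many times is realised by some path. Put $X_t(\omega)=\omega(t)$. A *history ending at* $(t,x)$ is an event
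$$H=\{X_{u_1}=x_1,\dots,X_{u_k}=x_k,\ X_t=x\},$$
where $k\ge0$, $u_1<\dots<u_k<t$ and $x_1\le\dots\le x_k\le x$. Histories are non-empty.

**Processes.** A *full conditional probability* assigns to each non-empty $C\subseteq\Omega$ a finitely additive probability $P(\cdot\mid C)$ on all subsets of $\Omega$. It must satisfy $P(C\mid C)=1$ and the product rule
$$P(A\cap D\mid C)=P(A\mid C\cap D)\,P(D\mid C)\qquad(C\cap D\ne\emptyset).$$

Let $\mathbb P$ be the set of full conditional probabilities with $P(X_0=0\mid\Omega)=1$ and the following property. Fix a time $z$, a count $x$, and an event $K$ that is either $\Omega$ or a history ending before time $z$ at a count at most $x$. Let $[r,r']$ be $[z,z+h]$ or, if $z>0$, $[z-h,z]$. In both cases, as $h\downarrow0$,
$$P(X_{r'}\ge x+2\mid K,X_r=x)=o(h),\tag{C1}$$
$$ah-o(h)\le P(X_{r'}\ge x+1\mid K,X_r=x)\le bh+o(h).\tag{C2}$$
No uniformity in $z$, $x$ or $K$ is assumed.

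These are the orderliness and consistency conditions of [1]. There (C2) is written with "$=x+1$", which is equivalent by (C1). By definition, the consistent counting processes of [1] are the restrictions of members of $\mathbb P$ to the following pairs $(A,H)$: the condition $H$ is a history or $\Omega$, and $A$ depends on finitely many times, each belonging to $H$ or later than all times of $H$. All conditions and expectations in this section involve only such pairs, so we may work with $\mathbb P$ itself.

**Expectations.** For $f:\mathbb N_0\to\mathbb R$ bounded below by $c$, put
$$E_P(f(X_s)\mid H)=c+\int_c^\infty P(f(X_s)>\alpha\mid H)\,d\alpha .$$
This does not depend on $c$, and for bounded $f$ it is the usual linear expectation. Let $\underline E$ and $\overline E$ be its infimum and supremum over $P\in\mathbb P$.

**Euler products.** On bounded functions, with the supremum norm, define
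$$Qf(x)=\min_{\lambda\in[a,b]}\lambda\bigl(f(x+1)-f(x)\bigr).$$
For a partition $w$ given by $t=t_0<\dots<t_n=s$, put $h_i=t_i-t_{i-1}$, $|w|=\max_i h_i$ and
$$\Phi_w=(I+h_1Q)\cdots(I+h_nQ).$$
If $t=s$, put $\Phi_w=I$ and $|w|=0$.

**Theorem** ([1, Theorems 10 and 15]). *Let $0\le t\le s$. As $|w|\to0$, the maps $\Phi_w$ converge, uniformly on $\{\|f\|\le1\}$, to a non-negatively homogeneous map $T_t^s$. For every bounded $f$ and every history $H$ ending at $(t,x)$,*
$$\underline E(f(X_s)\mid H)=T_t^sf(x).$$

We prove both assertions at once by showing that, whenever $b|w|\le1$,
$$\bigl|\underline E(f(X_s)\mid H)-\Phi_wf(x)\bigr|\le 2b^2(\sup f-\inf f)\sum_{i=1}^n h_i^2 .\tag{1}$$

## 2. Previous work and what is new

The proof in [1] adapts the finite-state theory of Krak, De Bock and Siebes [2]. It has five stages:

1. Construct $T_t^s$ by a Cauchy argument, and prove its semigroup law and differential equation.
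2. Construct linear semigroups and concatenate them into transition systems.
3. Turn these systems into processes, using a betting criterion for coherence and an extension theorem.
4. Prove the formula for eventually constant $f$, using a reduction to finite state spaces and a covering lemma whose proof is referred to [2].
5. Pass to bounded $f$ by a tail estimate.

I know of no other proof for this class of processes. Related results use different models. Nendel [3] represents finite-state nonlinear semigroups by optimal control. Erreygers builds sublinear expectations starting from the semigroup [4], and obtains the same semigroup from a game-theoretic definition of the imprecise Poisson process [5]. Desmettre and Hornung [6] treat countably additive, non-Markov, finite-state models by backward stochastic differential equations. Troffaes [7] studies imprecise Markov chains on nonstandard finite time grids.

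**What is new here is the proof.** Lemma 1 shows that (C1)–(C2) are equivalent to two inequalities with an explicit error, uniform over all histories. These inequalities survive pointwise limits, so the processes we need can be obtained directly from coin tosses (Lemma 2). They also let us compare every process with every sufficiently fine Euler product, on the original state space. This removes stages 1, 2 and 5, the finite-state reduction, and the coherence and extension theorems. No result of [1]–[7] is used. Beyond elementary analysis and probability, we need only Tychonoff's theorem and a well-ordering of $\Omega$.

The individual devices are classical: bisection for the mean value inequality, Bernoulli approximation [8], and backward induction [9]. Limit arguments and the use of a fallback measure on null conditions are familiar from the theory of full conditional probabilities; compare [10, 11]. Taking limits of grid models is close in spirit to [7]. The convergence rate that (1) gives for $\Phi_w$ is the one already found in the appendix of [1].

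## 3. Consistency is a uniform condition

Given $P$, a history $H$ ending at $(t,x)$, and $h>0$, write
$$p=P(X_{t+h}\ge x+1\mid H),\qquad q=P(X_{t+h}\ge x+2\mid H).$$

**Lemma 1.** *A full conditional probability satisfies (C1) and (C2) if and only if, for every pair $(H,h)$, there is $\lambda\in[a,b]$ with*
$$|p-\lambda h|\le b^2h^2,\qquad q\le b^2h^2.\tag{2}$$

*Proof.* Clearly (2) implies (C1) and (C2). For the converse we use the following mean value inequality.

> If a real function $F$ on $J=[t,t+h]$ satisfies $\limsup_{r\to z}\frac{F(r)-F(z)}{r-z}\le c$ at every $z\in J$, then $F(t+h)-F(t)\le ch$.

Indeed, suppose the slope of $F$ over $J$ is $c'>c$. Repeated bisection gives nested intervals of slope at least $c'$, shrinking to a point $z$. Split each of them at $z$. One non-degenerate part still has slope at least $c'$, contradicting the hypothesis at $z$.

For $k=1,2$ and $r\in J$, put $F_k(r)=P(X_r\ge x+k\mid H)$. These functions are non-decreasing and vanish at $t$. For $r<r'$ in $J$, the product rule gives
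$$F_k(r')-F_k(r)=\sum_{y=x}^{x+k-1}P(X_r=y\mid H)\,P(X_{r'}\ge x+k\mid H,X_r=y),\tag{3}$$
where only the term $y=x$ is present if $r=t$. When one of $r,r'$ is fixed and the other tends to it, (C1) and (C2) apply to the second factors.

By (C2), the upper limits of the slopes of $F_1$ are at most $b$. Hence $p=F_1(t+h)\le bh$. Throughout $J$ we therefore have
$$P(X_r=x\mid H)\ge1-bh,\qquad P(X_r=x+1\mid H)\le bh.$$
Insert these bounds in (3). The lower limits of the slopes of $F_1$ are at least $a(1-bh)\ge a-b^2h$, and the upper limits of the slopes of $F_2$ are at most $b^2h$. The mean value inequality for $-F_1$ and $F_2$ gives $p\ge ah-b^2h^2$ and $q\le b^2h^2$. So (2) holds with $\lambda=\max(a,p/h)$. ∎

## 4. Every policy is realised by a process

A *policy* is a function $\rho:[0,\infty)\times\mathbb N_0\to[a,b]$ for which $[0,\infty)$ splits into finitely many left-closed, right-open intervals on each of which $\rho(r,y)$ depends only on $y$.

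**Lemma 2.** *For every policy $\rho$ there is $P\in\mathbb P$ such that, for every history $H$ ending at $(t,x)$ and every $h>0$, (2) holds with*
$$\lambda=\frac1h\int_t^{t+h}\rho(r,x)\,dr.$$

*Proof.* We need a full conditional probability satisfying these instances of (2) and $P(X_0=0\mid\Omega)=1$. It then belongs to $\mathbb P$ by Lemma 1.

*Reduction to finitely many requirements.* The full conditional probabilities form a closed subset of a product of copies of $[0,1]$, since each axiom is a polynomial identity in finitely many coordinates. This set is compact by Tychonoff's theorem. Each of our requirements, relaxed by an error $\eta>0$, defines a closed subset. By the finite intersection property, it suffices to meet finitely many requirements with arbitrarily small error. So fix finitely many pairs $(H,h)$.

*Coin tosses.* Choose a grid $0=r_0<\dots<r_m$ containing the times of these histories, the corresponding times $t+h$, and the breakpoints of $\rho$. Put $\delta_j=r_{j+1}-r_j$. Refine the grid until $b\delta_j<1$ for all $j$ and each chosen history can be realised on the grid with increments $0$ and $1$.

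For small $\varepsilon>0$, consider the following Markov chain on the grid. It starts at $y\in\mathbb N_0$ with probability $(1-\varepsilon)\varepsilon^y$. From $y$ at time $r_j$, it moves to $y+1$ at time $r_{j+1}$ with probability
$$\rho(r_j,y)\,\delta_j+\varepsilon\in(0,1),$$
and otherwise stays at $y$. For each of its countably many trajectories, choose a path in $\Omega$ that agrees with it on the grid, and give that path the trajectory's probability. This defines a probability $\mu$ on all subsets of $\Omega$. Every chosen history has positive $\mu$-probability.

Well-order $\Omega$ and define
$$P_\varepsilon(A\mid C)=\begin{cases}\mu(A\cap C)/\mu(C)&\text{if }\mu(C)>0,\\ \mathbf 1_A(\min C)&\text{if }\mu(C)=0.\end{cases}$$
This is a full conditional probability; only the product rule needs checking. If $P_\varepsilon(D\mid C)=0$, both sides vanish. If $\mu(C\cap D)>0$, it is the ordinary product rule. In the remaining case $\mu(C)=0$ and $\min C\in D$. Then $\min(C\cap D)=\min C$, and both sides equal $\mathbf 1_A(\min C)$.

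*The requirements.* We have $P_\varepsilon(X_0=0\mid\Omega)=1-\varepsilon$. For a chosen pair $(H,h)$, the Markov property shows that $p$ and $q$ are the probabilities of at least one and at least two jumps by time $t+h$, for the chain started at $(t,x)$. They are therefore polynomials in $\varepsilon$. Let $p_0,q_0$ be their values at $\varepsilon=0$.

Let $j,k$ range over the grid steps inside $[t,t+h]$, and put $\pi_j=\rho(r_j,x)\delta_j$. Then $\sum_j\pi_j=\lambda h$ and $p_0=1-\prod_j(1-\pi_j)$. The Bonferroni inequalities and the union bound give
$$|p_0-\lambda h|\le\sum_{j<k}\pi_j\pi_k\le b^2h^2,\qquad q_0\le\sum_{j<k}(b\delta_j)(b\delta_k)\le b^2h^2 .$$
Thus $P_\varepsilon$ meets the chosen requirements with an error that tends to zero with $\varepsilon$. ∎

## 5. Proof of the theorem

Both $E_P$ and $\Phi_w$ commute with adding a constant and with multiplying by a non-negative constant. To prove (1), we may therefore assume $0\le f\le1$ and show that its left side is at most $2b^2\sum_i h_i^2$.

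Put $v_n=f$ and $v_{i-1}=(I+h_iQ)v_i$, so that $v_0=\Phi_wf$. Explicitly,
$$v_{i-1}(y)=\min_{\lambda\in[a,b]}\bigl\{(1-\lambda h_i)\,v_i(y)+\lambda h_i\,v_i(y+1)\bigr\}.\tag{4}$$
The weights are non-negative because $b|w|\le1$. Define a policy by letting $\rho(\cdot,y)$ be a fixed minimiser in (4) on $[t_{i-1},t_i)$, and $a$ outside $[t,s)$. Let $P^*\in\mathbb P$ be the process given by Lemma 2.

Take any $P\in\mathbb P$, and write $e(G)=E_P(f(X_s)\mid G)\in[0,1]$. Let $G$ be a history ending at $(t_{i-1},y)$, and let $p,q,\lambda$ be as in (2) for the pair $(G,h_i)$. For $k=0,1$, put $G_k=G\cap\{X_{t_i}=y+k\}$.

Split the event $\{f(X_s)>\alpha\}$ according to whether $X_{t_i}$ equals $y$, equals $y+1$, or is larger. Apply the product rule and integrate over $\alpha\in[0,1]$. This gives
$$e(G)=(1-p)\,e(G_0)+(p-q)\,e(G_1)+R,\qquad 0\le R\le q.$$
Since $|R-q\,e(G_1)|\le q$ and $|e(G_1)-e(G_0)|\le1$, the bounds (2) yield
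$$\bigl|e(G)-(1-\lambda h_i)\,e(G_0)-\lambda h_i\,e(G_1)\bigr|\le2b^2h_i^2.\tag{5}$$
If $P=P^*$, we can take $\lambda$ to be the minimiser in (4).

Put $d_i=2b^2\sum_{j>i}h_j^2$. We claim that, for every $y$ and every history $G$ ending at $(t_i,y)$,
$$e(G)\ge v_i(y)-d_i\quad\text{for all }P\in\mathbb P,\qquad e(G)\le v_i(y)+d_i\quad\text{for }P=P^*.$$
For $i=n$ this holds because $e(G)=f(y)$. Suppose it holds for $i$, and let $G$ end at $(t_{i-1},y)$. Then (5) and (4) give
$$e(G)\ge(1-\lambda h_i)\,v_i(y)+\lambda h_i\,v_i(y+1)-d_{i-1}\ge v_{i-1}(y)-d_{i-1}.$$
For $P=P^*$ they also give
$$e(G)\le(1-\lambda h_i)\,v_i(y)+\lambda h_i\,v_i(y+1)+d_{i-1}=v_{i-1}(y)+d_{i-1}.$$
This proves the claim, and the case $i=0$ gives (1).

Finally, define $T_t^sf(x)=\underline E(f(X_s)\mid X_t=x)$. This is a non-negatively homogeneous map on bounded functions. For $b|w|\le1$, (1) gives
$$\|T_t^sf-\Phi_wf\|\le4b^2(s-t)\,|w|\,\|f\|,$$
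which is the asserted convergence. For a general history $H$ ending at $(t,x)$, letting $|w|\to0$ in (1) gives $\underline E(f(X_s)\mid H)=T_t^sf(x)$. ∎

## 6. The other theorems of [1]

The proof of the main theorem is complete. We add short derivations of the three remaining theorems in the main text of [1].

Let $H$ end at $(t,x)$, let $s\ge t$, and let $N$ be an ordinary Poisson variable with mean $b(s-t)$. If $g$ is bounded and non-increasing and $bh\le1$, then
$$(I+hQ)g=(1-bh)\,g+bh\,g(\cdot+1),$$
which is again non-increasing. For a partition into $n$ equal steps, with $n$ large, it follows that $\Phi_wg(x)=\mathbb E\,g(x+B_n)$, where $B_n$ is binomial with parameters $n$ and $b(s-t)/n$. Take $g=\mathbf 1_{[0,y)}$. The theorem and the Poisson limit of the binomial distribution give
$$P(X_s\ge y\mid H)\le\Pr(x+N\ge y)\qquad(P\in\mathbb P).\tag{6}$$
If $a=b$, the binomial formula holds for every bounded $g$. Taking $g=\pm\mathbf 1_{\{y\}}$ then gives
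$$P(X_s=y\mid H)=\Pr(x+N=y)\qquad(P\in\mathbb P,\ a=b).\tag{7}$$

**Corollary 3** ([1, Theorem 19]). *Let $f$ be bounded below. Put $f_{\max}(y)=\max_{z\le y}f(z)$ and $f_k(y)=f(\min(y,k))$. If $\mathbb E f_{\max}(x+N)<\infty$, then*
$$\underline E(f(X_s)\mid H)=\lim_{k\to\infty}T_t^sf_k(x),\qquad \overline E(f(X_s)\mid H)=-\lim_{k\to\infty}T_t^s(-f_k)(x),$$
*and both limits are finite.*

*Proof.* Adding a constant, assume $f\ge0$. The function $g_k=f_{\max}\mathbf 1_{(k,\infty)}$ is non-decreasing. For $\alpha\ge0$, the sets $\{f>\alpha\}$ and $\{f_k>\alpha\}$ differ only inside $\{g_k>\alpha\}$, which is empty or a half-line. Integrating (6) over $\alpha$ gives
$$\bigl|E_P(f(X_s)\mid H)-E_P(f_k(X_s)\mid H)\bigr|\le\mathbb E\,g_k(x+N).$$
The right side is finite, does not depend on $P$, and tends to zero. Take infima and suprema over $P$, and apply the theorem to $\pm f_k$. ∎

In [1], a *Poisson process* is a process that starts at $0$, satisfies (C1), and is Markov and homogeneous in time and state. The Markov and homogeneity conditions together say that
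$$P(X_{t+h}=x+k\mid H)=P(X_h=k\mid X_0=0)\tag{8}$$
for all $h\ge0$, $k\in\mathbb N_0$ and histories $H$ ending at $(t,x)$.

**Corollary 4** ([1, Theorems 6 and 8]). *Identify full conditional probabilities that agree on the pairs $(A,H)$ described in Section 1.*

*(i) For each $\lambda\ge0$, exactly one process starts at $0$ and has the transition probabilities (7) with $b=\lambda$. It is a Poisson process, and it is the only process consistent with $[\lambda,\lambda]$.*

*(ii) Every Poisson process is of this form.*

*Proof.* (i) Take $a=b=\lambda$. By Lemma 2, $\mathbb P$ is non-empty. Its members satisfy (7), and hence (8).

It remains to prove uniqueness. Given a history and finitely many later times, (7) and the product rule determine the conditional probability of each vector of counts at those times. These probabilities sum to one. A finitely additive probability on a countable set is determined by its point masses when they sum to one, because a set and its complement each have probability at least the sum of their point masses. Finally, conditioning on $\Omega$ is the same as conditioning on $\{X_0=0\}$.

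(ii) Put $\varphi(h)=P(X_h=0\mid X_0=0)\in[0,1]$. By (8) and the product rule, $\varphi(h+h')=\varphi(h)\varphi(h')$. If $X_{2h}\le1$, then $X_h=0$ or $X_h=X_{2h}=1$. Hence
$$P(X_{2h}\le1\mid X_0=0)\le2\varphi(h).$$
By (C1) the left side tends to $1$ as $h\downarrow0$, so $\varphi$ is positive near $0$. Being multiplicative and non-increasing, $\varphi(h)=e^{-\lambda h}$ for some $\lambda\in[0,\infty)$. By (8), $p=1-e^{-\lambda h}$ for every pair $(H,h)$. Thus (C2) holds with $a=b=\lambda$, and (i) applies. ∎
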